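\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ii}{\mathsf{i}}

\title{The List-Decoding Radius of Randomly Punctured MRD Codes
without Linearity over the Extension Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that a random puncturing of any additive maximum rank
distance (MRD) code of bounded aspect ratio achieves list-decoding
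capacity, over every fixed base field. The mother code need only be a
constant factor longer than the punctured code, and the generalized
Singleton bound is approached for every fixed list size. This answers a
recent question on puncturings of arbitrary MRD codes, and also covers
codes with no extension-field structure, such as the twisted Gabidulin
codes. The proof uses entropy inequalities and the polynomial
Freiman--Ruzsa theorem. Some bound on the aspect ratio is necessary:
there are long $\F_q$-linear MRD codes all of whose puncturings have
exponentially large lists at half the minimum distance.
\end{abstract}

\section{Introduction}

Maximum rank distance (MRD) codes are the optimal codes for the rank
metric~\cite{Del,Gab}. Their minimum distance does not determine their
behavior under list decoding. Some Gabidulin codes of rate $R$ have
exponentially large lists at relative radius $(1-R)/2$~\cite{RW}, whereas
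random codes with sufficiently many rows per column reach the capacity
radius $1-R-\varepsilon$~\cite{Ding}. It is natural to ask whether every
long MRD code becomes good once it is punctured at random.

This paper studies that question for additive codes, that is, for groups
of matrices. The setting is described in Section~\ref{sec:model}. The main
result, Theorem~\ref{thm:main} in Section~\ref{sec:result}, gives a
positive answer for puncturing to length $n$ from a mother code with only
$O(n)$ rows and columns. Theorem~\ref{thm:neg} in the same section shows
that the answer is negative if the number of rows is unrestricted.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, with three lemmas
deferred to the Appendix.

The closest earlier works concern codes with $m$ rows that are linear over
$\F_{q^m}$. Guo, Xing, Yuan and Zhang showed that random Gabidulin codes
achieve capacity with $m$ polynomial in $n$~\cite{GXYZ24}, and later with
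$m=O(n/\varepsilon)$~\cite{GXYZ25}, over base fields that grow with the
code. According to~\cite[Sec.~6]{UGM}, Yuan and Zhu have obtained $m$
linear in $n$ for random Gabidulin codes over every fixed base field. The
paper~\cite{UGM} treats random puncturings of general long
$\F_{q^m}$-linear MRD codes of dimension $k$, under the assumption
$q\ge k$; it concerns the rank-metric counterpart of a conjecture
of~\cite{BDG}. It asks whether guarantees comparable to those for
Gabidulin codes hold for random puncturings of arbitrary MRD codes.
Theorem~\ref{thm:main} answers this question. It also applies to MRD codes
that are linear only over $\F_q$ or its prime field, which lie outside the
scope of these works. Specific examples are the twisted Gabidulin codes
of~\cite{She} with a nontrivial twisting automorphism, and the additive
codes of~\cite{OO}.

\section{Code Model}\label{sec:model}

Let $q$ be a power of a prime $p$. All logarithms and entropies are to
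base $q$. A code $C\subset\F_q^{m\times N}$ is \emph{additive} if it is a
group under addition. We regard codewords as linear maps
$\F_q^N\to\F_q^m$, and assume that
\begin{align}\label{eq:dist}
  \rk c\ge N-k+1\qquad\text{for all nonzero } c\in C .
\end{align}
Equivalently, a codeword is determined by its values on any $k$ linearly
independent vectors. Hence $|C|\le q^{mk}$. For $N\le m$, the code is
\emph{MRD} if equality holds.

Let $k\le n\le N$, and let $X\in\F_q^{N\times n}$ have rank $n$. The
\emph{puncturing} of $C$ by $X$ is
\begin{align*}
  CX=\{cX: c\in C\}\subset\F_q^{m\times n}.
\end{align*}
It has $|C|$ codewords. If $C$ is MRD, then $CX$ is MRD with rate $R=k/n$
and minimum distance $n-k+1$. A \emph{random puncturing} uses a uniformly
distributed $X$ of rank $n$. For a Gabidulin code, this amounts to choosing
the evaluation points at random.

\begin{defn}
A code in $\F_q^{m\times n}$ is \emph{$(\rho,L)$ average-radius list
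decodable} if, for every $y\in\F_q^{m\times n}$, any $L+1$ distinct
codewords have average rank distance more than $\rho n$ from $y$.
\end{defn}

In particular, a ball of radius $\rho n$ then contains at most $L$
codewords. The generalized Singleton bound limits $\rho$ to
$\frac{L}{L+1}(1-R)$, up to rounding~\cite{ST,GXYZ24}.

\section{The Main Theorem and a Counterexample}\label{sec:result}

\begin{theorem}\label{thm:main}
Fix a prime power $q$, an integer $L\ge1$, and numbers
$\varepsilon\in(0,1)$ and $\lambda\ge1$. There is
$n_0=n_0(q,L,\varepsilon,\lambda)$ such that the following holds whenever
\begin{align}\label{eq:par}
  n\ge n_0,\qquad 1\le k\le(1-\varepsilon)n,\qquad
  N\ge\frac{32(L+3)}{\varepsilon}\,n,\qquad m\le\lambda N .
\end{align}
Let $C\subset\F_q^{m\times N}$ be any additive code
satisfying~\eqref{eq:dist}. With probability at least $1-q^{-n^2}$, a
random puncturing of $C$ satisfies
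\begin{align}\label{eq:main}
  \sum_{i=0}^{\ell}\rk(y-c_iX)>\ell\,(n-k-\varepsilon n)
\end{align}
for all $1\le\ell\le L$, all $y\in\F_q^{m\times n}$, and all distinct
$c_0,\dots,c_\ell\in C$.
\end{theorem}

Thus the puncturing is
$\big(\frac{L}{L+1}(1-\frac kn-\varepsilon),L\big)$ average-radius list
decodable. Replacing $\varepsilon$ by $\varepsilon/2$ and taking
$L=\lceil2/\varepsilon\rceil$ gives the following.

\begin{corollary}\label{cor:cap}
Fix $q$, $\varepsilon$ and $\lambda$, and let $n$ be large. Let
$C\subset\F_q^{m\times N}$ be an additive MRD code of size $q^{mk}$, where
$384n/\varepsilon^2\le N\le m\le\lambda N$ and $R=k/n\le1-\varepsilon$.
With probability at least $1-q^{-n^2}$, a random puncturing of $C$ to
length $n$ is $(1-R-\varepsilon,\lceil2/\varepsilon\rceil)$ average-radius
list decodable.
\end{corollary}

The condition $m\le\lambda N$ covers square codes, and it holds
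automatically for some $\lambda$ when $m=O(n)$. It cannot simply be
dropped. The next result stacks copies of the subfield example of Raviv and
Wachter-Zeh~\cite{RW}.

\begin{theorem}\label{thm:neg}
Let $n=rg$ with integers $r\ge3$ and $g\ge1$, let $k=n-2g+1$, and let $N$
be any multiple of $n$. For some $m\le Nq^{Nn}$ there is an $\F_q$-linear
MRD code $C\subset\F_q^{m\times N}$ of size $q^{mk}$ such that every
puncturing of $C$ to length $n$ has at least $q^{n-g}$ codewords in some
ball of radius $g$. This radius is half the minimum distance.
\end{theorem}

\begin{IEEEproof}
For each $X$ of rank $n$, choose an $\F_q$-linear isomorphism
$\theta_X:\F_q^N\to\F_{q^N}$ that maps the column space of $X$ onto the
subfield $\F_{q^n}$. A codeword of $C$ is a stack of $N\times N$ blocks,
one for each $X$. Block $X$ is the matrix of $f_X\circ\theta_X$, where
$f_X(x)=\sum_{i<k}\alpha_{X,i}x^{q^i}$ has arbitrary coefficients in
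$\F_{q^N}$. A nonzero $f_X$ has at most $q^{k-1}$ roots,
so~\eqref{eq:dist} holds. Also $|C|=q^{mk}$.

For nonzero $\beta\in\F_{q^n}$, let
\begin{align*}
  P_\beta(x)=\beta^{-q^{n-g}}\sum_{i=0}^{r-1}(\beta x)^{q^{ig}} .
\end{align*}
On $\F_{q^n}$, this is a nonzero multiple of the trace of $\beta x$ to
$\F_{q^g}$. It has rank $g$, and its kernel determines $\beta$ up to a
factor in $\F_{q^g}$. Moreover, $x^{q^{n-g}}-P_\beta(x)$ involves only
powers $x^{q^i}$ with $i\le n-2g=k-1$. Fix $X$, put this polynomial in
block $X$, and put zero in all other blocks. We obtain
$(q^n-1)/(q^g-1)\ge q^{n-g}$ codewords. After puncturing by $X$, each is at
distance $g$ from the word formed in the same way from $x^{q^{n-g}}$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section,
\begin{align*}
  \kappa=k+\varepsilon n,\qquad b=\lfloor\varepsilon n/3\rfloor,\qquad
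  a=k+2b,\qquad \Delta=(L+3)n^2 .
\end{align*}
``For large $n$'' means for $n$ above a bound that depends only on
$q,L,\varepsilon,\lambda$. For large $n$, \eqref{eq:par} implies
\begin{align}\label{eq:par2}
  b\ge\varepsilon n/4,\qquad a+L+1\le\kappa\le n,\qquad
  N\ge8\Delta/b,\qquad N\ge128n .
\end{align}
For $\phi=(\phi_1,\dots,\phi_\ell)\in C^\ell$ and $z\in\F_q^N$, write
$\phi(z)=(\phi_1z,\dots,\phi_\ell z)$.

\subsection{Lists as Interpolation Problems}

By~\eqref{eq:dist}, the equations $\phi(z_t)=0$ at $k$ independent points
force $\phi=0$. The core of the proof is that slightly more than $k$ random
points still force $\phi=0$ when the right-hand sides are arbitrary
additive functions of $\phi$, and that the failure probability is
extremely small.

\begin{proposition}\label{prop:int}
Let $1\le\ell\le L$. For each $v\in\F_q^a$, let
$B_v:C^\ell\to(\F_q^m)^\ell$ be an additive map. Let $\cZ$ be the set of
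$Z\in\F_q^{N\times a}$ for which some nonzero $\phi\in C^\ell$ satisfies
\begin{align}\label{eq:sys}
  \phi(Zv)=B_v(\phi)\qquad\text{for all } v\in\F_q^a .
\end{align}
For large $n$, we have $|\cZ|<q^{aN-\Delta}$.
\end{proposition}

We first deduce Theorem~\ref{thm:main}. For subspaces
$A_0,\dots,A_\ell\subset\F_q^n$ and nonempty $I\subset\{0,\dots,\ell\}$,
define
\begin{align*}
  r(I)=\sum_{i\in I}\dim A_i-\dim\sum_{i\in I}A_i,\qquad
  \cR=\Big\{(x_0,\dots,x_\ell): x_i\in A_i,\ \sum_{i}x_i=0\Big\}.
\end{align*}
Call the tuple of subspaces \emph{critical} if
$r(\{0,\dots,\ell\})\ge\ell\kappa$ and $r(I)\le(|I|-1)\kappa$ for every
proper nonempty $I$. The use of such minimal configurations follows the
Hamming-metric literature; see~\cite{AGL}. The next lemma is proved in
Appendix~\ref{app:crit}.

\begin{lemma}\label{lem:crit}
For every critical tuple with $1\le\ell\le L$, there is a linear map
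$\pi:\F_q^n\to\F_q^a$ such that
$(x_0,\dots,x_\ell)\mapsto(\pi x_1,\dots,\pi x_\ell)$ maps $\cR$ onto
$(\F_q^a)^\ell$.
\end{lemma}

Let $X$ be uniform on all of $\F_q^{N\times n}$ for now. Suppose
that~\eqref{eq:main} fails, and put $A_i=\ker(y-c_iX)$. Then
$\sum_i\dim A_i\ge n+\ell\kappa$, so $r(\{0,\dots,\ell\})\ge\ell\kappa$.
Pass to a smallest set $I$ with $|I|\ge2$ and $r(I)\ge(|I|-1)\kappa$, and
relabel. The tuple is now critical. The vector $\phi$ with
$\phi_j=c_j-c_0$ is nonzero, and for every $(x_0,\dots,x_\ell)\in\cR$,
\begin{align}\label{eq:rel}
  \sum_{j=1}^\ell\phi_jXx_j=\sum_{j=0}^\ell c_jXx_j
  =y\sum_{j=0}^\ell x_j=0 .
\end{align}

Fix a critical tuple, a map $\pi$ from Lemma~\ref{lem:crit}, and a linear
right inverse $\iota$ of $\pi$. The matrix $Z=X\iota$ is uniform and is
independent of the restriction of $X$ to $\ker\pi$. For each $v$ and each
$1\le i\le\ell$, choose $x^{i,v}\in\cR$ with $\pi x^{i,v}_j=\delta_{ij}v$
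for $1\le j\le\ell$. Then~\eqref{eq:rel} gives
\begin{align*}
  \phi_iZv=-\sum_{j=1}^\ell\phi_jX\big(x^{i,v}_j-\delta_{ij}\iota v\big).
\end{align*}
The vectors in parentheses lie in $\ker\pi$. Given $X$ on $\ker\pi$, this
is therefore a system of the form~\eqref{eq:sys}. By
Proposition~\ref{prop:int}, it has a nonzero solution with probability less
than $q^{-\Delta}$.

There are at most $Lq^{(L+1)n^2}$ tuples of subspaces, so~\eqref{eq:main}
fails with probability at most $Lq^{-2n^2}$. Conditioning on $\rk X=n$ at
most doubles this bound. Hence Theorem~\ref{thm:main} follows from
Proposition~\ref{prop:int}.

\subsection{Preliminary Results}\label{sec:prelim}

Suppose, for a contradiction, that $|\cZ|\ge q^{aN-\Delta}$. Let $Z$ be
uniform on $\cZ$. Let $\mathbf v=(v_1,\dots,v_a)$ be an independent,
uniformly random ordered basis of $\F_q^a$, and define
\begin{align*}
  z_t=Zv_t,\qquad \eta_t=H(z_t\mid\mathbf v,z_1,\dots,z_{t-1}).
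\end{align*}
The law of $\mathbf v$ is invariant under any fixed change of basis.
Consequently, for any $t$ fixed, linearly independent combinations of
$z_1,\dots,z_a$, the entropy of the last given $\mathbf v$ and the others is
$\eta_t$. In particular, $\eta_t$ is nonincreasing. This is a form of Han's
inequality~\cite{Han}; a version for isotropic projections is
\cite[Lemma~3]{ZG}. Furthermore,
\begin{align}\label{eq:def}
  \eta_t\le N,\qquad \sum_{t=1}^a(N-\eta_t)=aN-H(Z)\le\Delta .
\end{align}
Thus $N-\eta_t\le\Delta/b$ for $t\le k+b+1$. The sum of
$\eta_{T-1}-\eta_{T+1}$ over $k<T\le k+b$ telescopes to at most
$2\Delta/b$. We may therefore fix $T$ with $k<T\le k+b$ and
\begin{align}\label{eq:D}
  \eta_{T-1}-\eta_{T+1}\le\frac{2\Delta}{b^2}\le
  D:=\frac{32(L+3)}{\varepsilon^2}.
\end{align}
Let $\cF$ denote $(\mathbf v,z_1,\dots,z_T)$, and for $t\le T$ let $\cF_t$
denote the same collection without $z_t$. Put
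$\gamma=\varepsilon/(100L\lambda)$.

Given the other points, $z_t$ may fall short of full entropy by an amount
of order $n$. The next lemma, proved in Appendix~\ref{app:sub}, shows that
$z_t$ is nevertheless within \emph{bounded} divergence of uniform on its
coset of a subgroup, and that these subgroups nearly coincide for different
$t$.

\begin{lemma}\label{lem:sub}
There is an integer $M=M(q,L,\varepsilon,\lambda)$ with the following
property. For large $n$, there are additive subgroups $G,G_1,\dots,G_T$ of
$\F_q^N$, with $G$ a function of $\cF$ and $G_t$ a function of $\cF_t$,
such that for each $t\le T$:
\begin{enumerate}
\item $\E\log|G_t|-H(z_t\mid\cF_t,\,z_t+G_t)\le M$;
\item with probability at least $1-\gamma$, we have $G\subset G_t$,
$|G_t/G|\le p^M$ and $|G|\ge q^{2n}$.
\end{enumerate}
\end{lemma}

For additive maps $f,g,h$ defined on $C^\ell$, let $\hh(f)$ be the
logarithm of the size of the image of $f$. Set
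\begin{align*}
  \hh(f\mid g)=\hh(f,g)-\hh(g),\qquad
  \ii(f;g\mid h)=\hh(f\mid h)-\hh(f\mid g,h).
\end{align*}
These are the entropies and mutual informations of the images of a uniform
element of $C^\ell$, so they obey the usual rules. Define the additive maps
\begin{align*}
  e_z(\phi)=\phi(z),\qquad Y_t=e_{z_t}-B_{v_t} .
\end{align*}
Each has $\hh$ at most $\mu:=\ell m$, and $e_{z+z'}=e_z+e_{z'}$.

Given $\cF$, let $u_1,u_2,\dots$ be independent and uniform on $G$. With
$S=\lfloor\sqrt n\rfloor$, put
\begin{align*}
  w(t,s)=\E\,\hh(Y_1,\dots,Y_t,e_{u_1},\dots,e_{u_s}),\qquad
  W(t)=\frac1S\sum_{s=T-t}^{T-t+S-1}w(t,s).
\end{align*}
In passing from $W(t-1)$ to $W(t)$, one plain evaluation is exchanged for
one equation of~\eqref{eq:sys}. The following lemma, proved in
Appendix~\ref{app:exch}, says that little information is lost.

\begin{lemma}\label{lem:exch}
For large $n$ and $1\le t\le T$, we have $W(t)\ge W(t-1)-5\gamma\mu$.
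\end{lemma}

\subsection{Proof of Proposition~\ref{prop:int}}

Let $K_t\subset C^\ell$ be the common kernel of $Y_1,\dots,Y_t$. Since
$Z\in\cZ$, every $K_t$ contains a nonzero element. We bound $\E\log|K_T|$
from both sides.

\subsubsection{Upper bound}
Suppose that $|G|\ge q^{2n}$. Then $u_1,\dots,u_k$ are linearly dependent
over $\F_q$ with probability at most $kq^{k-1-2n}$, which is less than
$\gamma$ for large $n$. When they are independent,
$(e_{u_1},\dots,e_{u_k})$ is injective by~\eqref{eq:dist}. Since $T\ge k$
and $\log|C^\ell|\le k\mu$, Lemma~\ref{lem:sub} gives
\begin{align*}
  W(0)\ge\log|C^\ell|-2\gamma k\mu .
\end{align*}
At the other end,
\begin{align*}
  W(T)\le w(T,0)+S\mu=\log|C^\ell|-\E\log|K_T|+S\mu .
\end{align*}
Applying Lemma~\ref{lem:exch} $T$ times, and using $T\le n$ and
$\mu\le L\lambda N$, we obtain for large $n$
\begin{align}\label{eq:up}
  \E\log|K_T|\le(2\gamma k+5\gamma T+S)\mu
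  \le8\gamma L\lambda\,nN=\frac{8}{100}\,\varepsilon nN .
\end{align}

\subsubsection{Lower bound}
Condition on $\mathbf v,z_1,\dots,z_{t-1}$. Every nonzero $\phi$ has a
component of rank at least $N-k+1\ge N/2$. Hence a uniform $z$ satisfies
$\phi(z)=B_{v_t}(\phi)$ with probability at most $q^{-N/2}$. If $z_t$ were
uniform, the mean of $(|K_t|-1)/(|K_{t-1}|-1)$ would thus be at most
$q^{-N/2}$. For a law $\nu$, the uniform law $U$, and a function $g\ge0$
that is positive $\nu$-almost surely, the Gibbs variational inequality
reads
\begin{align*}
  \E_\nu\log g\le \mathrm{KL}(\nu\|U)+\log\E_Ug .
\end{align*}
Taking $\nu$ to be the conditional law of $z_t$ and averaging yields
\begin{align*}
  \E\log(|K_t|-1)\le\E\log(|K_{t-1}|-1)-\frac N2+(N-\eta_t).
\end{align*}
Sum over $T<t\le a$. There are at least $b$ terms, and $|K_a|\ge2$.
By~\eqref{eq:def} and~\eqref{eq:par2},
\begin{align}\label{eq:low}
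  \E\log|K_T|\ge\frac{bN}2-\Delta\ge\frac{3bN}8
  \ge\frac3{32}\,\varepsilon nN .
\end{align}
Since $3/32>8/100$, this contradicts~\eqref{eq:up}.
Proposition~\ref{prop:int} is proved, and with it Theorem~\ref{thm:main}.

\section{Concluding Remarks}

Additivity and optimal distance suffice for a random puncturing to approach
the generalized Singleton bound, provided that the aspect ratio of the
mother code is bounded. No multiplicative structure is needed, and the base
field may be binary. For codes that are linear only over $\F_q$, some
restriction on the aspect ratio is unavoidable.

Several quantitative questions remain. Corollary~\ref{cor:cap} uses
$O(n/\varepsilon^2)$ rows, whereas $O(n/\varepsilon)$ suffice for Gabidulin
codes over large base fields~\cite{GXYZ25}. Our $n_0$ is very large and
depends on $q$. The largest admissible growth of $m/N$ lies somewhere
between Theorems~\ref{thm:main} and~\ref{thm:neg}. Finally, the result
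bounds list sizes and does not provide an efficient decoder.

\appendix

\subsection{Proof of Lemma~\ref{lem:crit}}\label{app:crit}

We first use Hamidoune's atom method, in a linear form similar to that
of~\cite{BSZ}. Extend scalars to the algebraic closure $\mathbb K$ of
$\F_q$, which changes no ranks. For a subspace
$V\subset\mathbb K^{\{0,\dots,\ell\}}$, let $\sigma(V)$ be the dimension of
the span of the functionals
\begin{align*}
  (x_0,\dots,x_\ell)\mapsto\xi\Big(\sum_if_ix_i\Big),\qquad
  f\in V,\quad \xi\in(\mathbb K^n)^*,
\end{align*}
on $\bigoplus_iA_i$. The function $\sigma$ is submodular. Also
$\sigma(uV)=\sigma(V)$ whenever $u$ has no zero entry, where products are
taken entrywise. Let $\mathbf 1$ be the all-one vector. We claim that
\begin{align}\label{eq:atom}
  \sigma(V)-\sigma(\langle\mathbf 1\rangle)\ge\kappa(\dim V-1)
  \qquad\text{whenever }\mathbf 1\in V .
\end{align}

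Among the subspaces containing $\mathbf 1$, let $V$ be a minimizer of
$\sigma(V)-\kappa\dim V$ of smallest dimension. If $u\in V$ has no zero
entry, then $u^{-1}V$ is another minimizer containing $\mathbf 1$. By
submodularity so is $V\cap u^{-1}V$, and therefore $uV=V$. Such elements
$u$ span $V$, because $\mathbb K$ is infinite and $\mathbf 1\in V$. Hence
$V$ is a unital subalgebra. It thus consists of the vectors that are
constant on each part of some partition $I_1,\dots,I_j$, where $j=\dim V$.
If $j=1$, then~\eqref{eq:atom} holds for $V$ trivially. Otherwise,
criticality gives
\begin{align*}
  \sigma(V)-\sigma(\langle\mathbf 1\rangle)
  =r(\{0,\dots,\ell\})-\sum_{i=1}^jr(I_i)
  \ge\ell\kappa-(\ell+1-j)\kappa=(j-1)\kappa .
\end{align*}
So~\eqref{eq:atom} holds for the minimizer, and hence for all $V$.

Now choose $\pi$ uniformly at random. The map in the lemma fails to be onto
only if some nonzero $\psi\in\F_q^{a\times\ell}$, with columns $\psi_i$,
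satisfies $\sum_{i=1}^\ell\psi_i^{\mathsf T}\pi x_i=0$ on $\cR$. Suppose
that $\psi$ has rank $j$, and write
$\psi=\sum_{s=1}^j\zeta_s(f^s)^{\mathsf T}$, with the $\zeta_s$ linearly
independent and the $f^s$ linearly independent. Set $f^s_0=0$. The image of
$\cR$ under
\begin{align*}
  (x_0,\dots,x_\ell)\mapsto\Big(\sum_if^s_ix_i\Big)_{s\le j}
\end{align*}
has dimension
$\sigma(\langle\mathbf 1,f^1,\dots,f^j\rangle)-\sigma(\langle\mathbf 1\rangle)
\ge j\kappa$. The vector $(\pi^{\mathsf T}\zeta_s)_{s\le j}$ is uniform, so
it annihilates this image with probability at most $q^{-j\kappa}$. There
are at most $q^{j(a+\ell)}$ matrices of rank $j$. By~\eqref{eq:par2}, the
total failure probability is at most $\sum_{j=1}^\ell q^{-j}<1$.

\subsection{Proof of Lemma~\ref{lem:sub}}\label{app:sub}

For random variables in a finite abelian group, the entropic Ruzsa distance
is
\begin{align*}
  d[A;A']=H(\tilde A-\tilde A')-\tfrac12H(A)-\tfrac12H(A'),
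\end{align*}
where $\tilde A$ and $\tilde A'$ are independent copies of $A$ and $A'$. We
use two known results.

The first is the entropic Balog--Szemer\'edi--Gowers
lemma~\cite[Lemma~A.2]{GGMT1}, which originates in~\cite{Tao}. For jointly
distributed $A,A'$ with $\Sigma=A+A'$,
\begin{align}\label{eq:bsg}
  \sum_x\Prob(\Sigma=x)\,d\big[(A|\Sigma=x);(A'|\Sigma=x)\big]
  \le3I(A;A')+2H(\Sigma)-H(A)-H(A').
\end{align}

The second is the entropic polynomial Freiman--Ruzsa theorem of Gowers,
Green, Manners and Tao~\cite[Theorem~1.3]{GGMT2}. There is $c_p\ge1$,
depending only on $p$, such that for any $A,A'$ with values in a finite
$\F_p$-vector space, some subgroup $\Gamma$ satisfies
$d[A;U_\Gamma]\le c_p\,d[A;A']$. Here $U_\Gamma$ is uniform on $\Gamma$.

We have $d[A;U_\Gamma]=H(A+\Gamma)+\frac12(\log|\Gamma|-H(A))$ and
$H(A)\le H(A+\Gamma)+\log|\Gamma|$, where $A+\Gamma$ denotes the coset of
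$A$. It follows that
\begin{align}\label{eq:pfr}
  H(A+\Gamma)\le2d[A;U_\Gamma],\qquad
  \log|\Gamma|\le H(A)+2d[A;U_\Gamma].
\end{align}

Write $z_*=z_{T+1}$, $\gamma'=\gamma/13$ and $D_1=6c_pD$. Let $\Xi$ be the
set of $\F_p$-linear functionals $\xi:\F_q^N\to\F_p$ with
$\Prob(\xi(z_*)=0\mid\cF)\ge0.9$, and define
\begin{align*}
  G=\bigcap_{\xi\in\Xi}\ker\xi .
\end{align*}
This group does not depend on $t$. Now fix $t\le T$.

\subsubsection{Construction of $G_t$}
Choose $s\le T$ with $s\ne t$. Condition on $\mathbf v$ and on the $T-2$
points $z_i$ with $i\le T$ and $i\ne s,t$. Apply~\eqref{eq:bsg} to $A=z_*$
and $A'=z_s-z_*$, so that $\Sigma=z_s$. On average, each of $A$, $A'$ and
$\Sigma$ has entropy $\eta_{T-1}$, and $I(A;A')=\eta_{T-1}-\eta_T\le D$.
Hence the mean Ruzsa distance between the laws of $A$ and $A'$ given
$\cF_t$ is at most $3D$.

Apply the Freiman--Ruzsa theorem for each value of $\cF_t$. We obtain a
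subgroup $\Gamma$, a function of $\cF_t$. Denote cosets of $\Gamma$ by a
bar. By~\eqref{eq:pfr},
\begin{align}\label{eq:gam}
  H(\bar z_*\mid\cF_t)\le D_1,\qquad \E\log|\Gamma|\le\eta_T+D_1 .
\end{align}

Let $G_t$ be generated by $\Gamma$ and those cosets that contain $z_*$ with
probability at least $q^{-D_1/\gamma'}$ given $\cF_t$. There are at most
$M_1=q^{D_1/\gamma'}$ such cosets, so
\begin{align}\label{eq:Gt}
  \E\log|G_t|\le\eta_T+D_1+M_1,\qquad \Prob(z_*\notin G_t)\le\gamma' .
\end{align}
The second bound is Markov's inequality for the self-information of
$\bar z_*$.

\subsubsection{Proof of Property 1}
Split the entropy of $z_t+z_*$ into that of its coset and the rest:
\begin{align*}
  \eta_T&=H(z_t+z_*\mid\cF_t)\\
  &=H(\bar z_t+\bar z_*\mid\cF_t)+H(z_t+z_*\mid\cF_t,\bar z_t+\bar z_*)\\
  &\ge H(\bar z_t\mid\cF_t)-H(\bar z_*\mid\cF_t)
     +H(z_*\mid\cF_t,z_t,\bar z_*)\\
  &\ge H(\bar z_t\mid\cF_t)+\eta_{T+1}-2D_1 .
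\end{align*}
By~\eqref{eq:D}, we get $H(\bar z_t\mid\cF_t)\le D+2D_1$. Since
$\Gamma\subset G_t$,
\begin{align*}
  H(z_t\mid\cF_t,z_t+G_t)\ge H(z_t\mid\cF_t,\bar z_t)\ge\eta_T-D-2D_1 .
\end{align*}
Together with~\eqref{eq:Gt}, this proves Property~1 for any
$M\ge D+3D_1+M_1$.

\subsubsection{Containment and index}
By~\eqref{eq:Gt} and Markov's inequality, the event
\begin{align*}
  \cE_0=\big\{\Prob(z_*\in G_t\mid\cF)\ge0.9\big\}
\end{align*}
has probability at least $1-10\gamma'$. On $\cE_0$, every functional that
vanishes on $G_t$ belongs to $\Xi$. Hence $G\subset G_t$.

We bound the index by the entropic argument for Chang's lemma~\cite{IMR}.
On $\cE_0$, write $|G_t/G|=p^j$, and let $\nu$ be the law of $z_*$ given
$\cF$ and given $z_*\in G_t$. There are $j$ members of $\Xi$ that are
linearly independent on $G_t$. Under $\nu$, each vanishes with probability
at least $8/9$. Each therefore has entropy at most $\log p-\tau$, for some
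$\tau=\tau(q)>0$. By subadditivity,
\begin{align*}
  \log|G_t|-H(\nu)\ge j\tau .
\end{align*}

On the other hand, \eqref{eq:D}, \eqref{eq:gam} and~\eqref{eq:Gt} give
\begin{align*}
  \E\log|G_t|-H(z_*\mid\cF,z_*+G_t)\le D+2D_1+M_1 .
\end{align*}
The left side is an average of nonnegative terms, one for each value of
$\cF$ and each coset of $G_t$. Keeping only the zero coset on $\cE_0$
shows that $0.9\,\tau\,\E[j\,1_{\cE_0}]\le D+2D_1+M_1$. For a sufficiently
large constant $M$, the probability that $\cE_0$ holds and $j>M$ is thus at
most $\gamma'$.

\subsubsection{Size of $G$}
Condition on $v_1,\dots,v_T$, and let $V$ be their span. Given its
restriction to $V$, the matrix $Z$ is uniform on a fiber of $\cZ$. There
are at most $q^{TN}$ fibers. Hence, except with probability $q^{-n}$, the
fiber has at least $q^{(a-T)N-\Delta-n}$ elements.

Fix such a fiber. Call $v$ \emph{poor} if $Zv$ has entropy less than $N/2$
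on it. If $j$ poor vectors are independent modulo $V$, subadditivity gives
$jN/2\le\Delta+n\le2\Delta$. So $j\le b/2$ by~\eqref{eq:par2}, and all poor
vectors lie in a subspace of dimension at most $T+b/2$ containing $V$. The
vector $v_{T+1}$ is uniform outside $V$, and $a-T\ge b$. It is therefore
poor with probability at most $q^{-b/2}$.

Thus the law of $z_*$ given $\cF$ has entropy at least $N/2$, except with
probability $q^{-n}+q^{-b/2}$. By~\eqref{eq:gam} and Markov's inequality,
the law of $\bar z_*$ given $\cF$ has entropy at most $D_1/\gamma'$, except
with probability $\gamma'$. When both hold,
\begin{align*}
  \log|G_t|\ge\log|\Gamma|\ge N/2-D_1/\gamma' .
\end{align*}
If also $G\subset G_t$ and $|G_t/G|\le p^M$, then $\log|G|\ge2n$ for large
$n$. The exceptional probabilities add up to at most
$12\gamma'+q^{-n}+q^{-b/2}$, which is at most $\gamma$ for large $n$. This
proves Property~2.

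\subsection{Proof of Lemma~\ref{lem:exch}}\label{app:exch}

Fix $t$, and put $s_0=T-t$. All sums over $s$ below run over
$s_0\le s<s_0+S$.

\subsubsection{Coupling}
The points $u_i$ depend on $z_t$ through $G$, so we replace them by points
that do not. Given $\cF$, let $u_1',u_2',\dots$ be independent and uniform
on $G_t$. This sequence is independent of $z_t$ given $\cF_t$.

Choose a constant integer $M'$ with $p^{M-M'}\le\gamma$. Let $\cE$ be the
event that $G\subset G_t$ and that $u_1',\dots,u_{M'}'$ generate $G_t/G$. A
group of order at most $p^M$ and exponent $p$ has fewer than $p^M$ maximal
subgroups, and each contains $M'$ uniform points with probability
$p^{-M'}$. By Lemma~\ref{lem:sub}, we have $\Prob(\cE)\ge1-2\gamma$.

On $\cE$, choose a complement of $G$ in $G_t$ inside the group generated by
$u_1',\dots,u_{M'}'$. Let $u_i$ be the projection of $u'_{M'+i}$ onto $G$
along this complement. Off $\cE$, draw the $u_i$ afresh from $G$. Given
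$\cF$, the $u_i$ are then independent and uniform on $G$, as required.

Define
\begin{align*}
  P_s&=(Y_1,\dots,Y_{t-1},e_{u_1},\dots,e_{u_s}),\\
  P_s'&=(Y_1,\dots,Y_{t-1},e_{u_1'},\dots,e_{u_{M'+s}'}).
\end{align*}
On $\cE$, the map $P_s'$ determines $P_s$. Conversely, $P_s$ together with
$e_{u_1'},\dots,e_{u_{M'}'}$ determines $P_s'$. Hence, on $\cE$,
\begin{align}\label{eq:cpl}
  \hh(Y_t\mid P_s)\ge\hh(Y_t\mid P_s'),\qquad
  \hh(P_s)\le\hh(P_s')\le\hh(P_s)+M'\mu .
\end{align}

\subsubsection{Pinning}
The next step is a variant of the pinning lemma of~\cite{Mon,RT}. For
$z\in\F_q^N$, let $Y^z=e_z-B_{v_t}$, so that $Y_t=Y^{z_t}$. Write
$\hat u_s=u'_{M'+s+1}$. Since $Y^z=e_{\hat u_s}+Y^{z-\hat u_s}$,
\begin{align}
  \hh(Y^z\mid P_s')
  &\ge\hh(e_{\hat u_s}\mid P_s',Y^{z-\hat u_s})\nonumber\\
  &=\hh(P'_{s+1})-\hh(P'_s)
    -\ii(e_{\hat u_s};Y^{z-\hat u_s}\mid P_s').\label{eq:pin}
\end{align}
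Averaging over the points $u_i'$, define
\begin{align*}
  J(z)=\frac1S\sum_s
  \E\big[\ii(e_{\hat u_s};Y^{z-\hat u_s}\mid P_s')\,\big|\,\cF_t\big]
  \in[0,\mu].
\end{align*}

Fix $\cF_t$, and let $z$ be uniform on a coset of $G_t$ and independent of
the $u_i'$. For each $s$, the point $z-\hat u_s$ is again uniform on that
coset and independent of the $u_i'$. It may therefore be replaced by $z$ in
each expectation. By the chain rule,
\begin{align*}
  \sum_s\ii(e_{\hat u_s};Y^{z}\mid P_s')\le\hh(Y^z)\le\mu .
\end{align*}
So $J$ has average at most $\mu/S$ on every coset. The set
$\{J>\mu/\sqrt S\}$ thus has density at most $S^{-1/2}$ in every coset.

By data processing, a law $\nu$ on a coset gives such a set probability at
most $(\mathrm{KL}(\nu\|U)+1)/\log\sqrt S$, where $U$ is uniform on the
coset. Property~1 of Lemma~\ref{lem:sub} says that the law of $z_t$, given
$\cF_t$ and its coset, has mean divergence at most $M$ from uniform.
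Consequently,
\begin{align}\label{eq:J}
  \E J(z_t)\le\Big(\frac1{\sqrt S}+\frac{2(M+1)}{\log S}\Big)\mu .
\end{align}

\subsubsection{Summation}
Put $z=z_t$ in~\eqref{eq:pin}. This is legitimate in expectation because
$z_t$ is independent of the $u_i'$ given $\cF_t$. Using~\eqref{eq:cpl} on
$\cE$, and the bound $\mu$ per evaluation off $\cE$, we obtain
\begin{align*}
  \frac1S\sum_s\big[w(t,s)-w(t-1,s)\big]
  &=\frac1S\sum_s\E\,\hh(Y_t\mid P_s)\\
  &\ge\frac1S\sum_s\E\,\hh(Y_t\mid P'_s)-2\gamma\mu\\
  &\ge\frac1S\,\E\big[\hh(P'_{s_0+S})-\hh(P'_{s_0})\big]
     -\E J(z_t)-2\gamma\mu\\
  &\ge\frac{w(t-1,s_0+S)-w(t-1,s_0)}S
     -\frac{M'\mu}S-\E J(z_t)-4\gamma\mu .
\end{align*}
The left side minus the first fraction on the last line equals
$W(t)-W(t-1)$. By~\eqref{eq:J}, we have $M'\mu/S+\E J(z_t)\le\gamma\mu$ for
large $n$. The lemma follows.

\end{document}
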